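\documentclass{amsart}

\usepackage{amsmath,amssymb,parskip}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newenvironment{rema}{\begin{rem}\rm }{\hfill $\blacktriangleleft$\end{rem}}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sei}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Two symmetries and the kernel of Seidel's representation]{Two symmetries and a Hamiltonian loop in the kernel of Seidel's representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 53D45; Secondary 57S05, 53D05}
\keywords{symplectic geometry, Seidel morphism, Hamiltonian circle actions, blow-ups}

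\begin{abstract}
This note gives a short proof of a theorem of Anjos and Leclercq: Seidel's morphism is not injective on the monotone $S^2\times S^2$ blown up at two balls of the same, arbitrary, size. Two symmetries force the Seidel element of a circle action to be its own inverse, and one intersection number shows that this action has infinite order. The proof computes no Seidel element and no quantum product, and it needs no prior knowledge of the topology of the Hamiltonian group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The aim of this note is to give a simple reason why certain non-contractible Hamiltonian loops are invisible to Seidel's morphism. For a closed symplectic manifold $(M,\omega)$, this is a group homomorphism
\begin{align*}
  \Sei \colon \pi_1(\Ham(M,\omega)) \rightarrow QH_*(M,\omega)^\times ,
\end{align*}
introduced by Seidel \cite{Seidel97} and developed by Lalonde--McDuff--Polterovich \cite{LMP99} and McDuff \cite{McDuff00}. We write its source additively.

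Its target is the group of units of the small quantum homology $QH_*(M,\omega)=H_*(M;\Q)\otimes\Pi$. The coefficient ring is $\Pi=\Pi^{\mathrm{univ}}[q,q^{-1}]$, where $q$ has degree 2 and $\Pi^{\mathrm{univ}}$ is the field of series $\sum_{\kappa\in\R}r_\kappa t^\kappa$ with rational coefficients and finitely many non-zero terms above any given exponent. The unit $\mathbbm 1$ is the fundamental class of $M$.

\subsection*{First route: Toric computations}

The first non-trivial elements of $\ker(\Sei)$ were found by Anjos and Leclercq \cite{AL17}. They live on 2--point blow-ups of $(S^2\times S^2,\omega_1)$, where $\omega_1$ is the product form giving area 1 to each factor. Their proof computes the Seidel elements of six circle actions with a formula of McDuff--Tolman \cite{MT06}, recovers Entov--Polterovich's presentation of the quantum homology \cite{EP08}, and checks an identity in that ring. The non-triviality of the loop is then taken from Anjos--Pinsonnault's computation of the rational homotopy of the symplectomorphism group \cite{AP13}.

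\subsection*{Second route: Reversing the loop in two ways}

All these ingredients can be avoided. When the two blow-ups have the same size, the manifold has two evident symmetries: one exchanges the factors, and the other exchanges the exceptional spheres. Both reverse the circle action $\Lambda$ which turns the two factors in opposite directions. It follows that $\Sei(\Lambda)^{-1}-\Sei(\Lambda)$ is a multiple of the difference of the two factors, and also a multiple of the difference of the two exceptional spheres. Hence it vanishes.

In Section \ref{sec:blowup}, we combine this observation with an intersection number in the fibration defined by $\Lambda$ to prove the following statement, which contains \cite[Theorem 1.1]{AL17}.

\begin{theo}\label{theo:main}
Let $(M,\omega)$ be a 2--point blow-up of $(S^2\times S^2,\omega_1)$ in which both blow-ups have the same, arbitrary, size. Then $M$ carries a Hamiltonian circle action $\Lambda$ such that
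\begin{enumerate}[(i)]
\item $\Sei(2\Lambda)=\mathbbm 1$, and
\item $\Lambda$ has infinite order in $\pi_1(\Diff(M))$, and therefore in $\pi_1(\Ham(M,\omega))$.
\end{enumerate}
In particular, the Seidel morphism of $(M,\omega)$ is not injective.
\end{theo}

\subsection*{Discussion on earlier work}

The non-injectivity statement and the choice of the loop are due to Anjos and Leclercq; only the proof is offered as new. Their side results, on unequal blow-ups and on Hirzebruch surfaces, are not reproved here.

$\bullet$~\textit{Concerning (i).} Symplectomorphisms which reverse a circle action appear, under the name of reversors, in \cite{MT06}. The naturality of $\Sei$ (Lemma \ref{lemm:naturality}) is standard, and so is the use of symmetries to constrain curve counts (see e.g.\ \cite[Section 6]{Seidel15}). We do not know of an earlier use of two reversors to produce an element of $\ker(\Sei)$.

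$\bullet$~\textit{Concerning (ii).} That $\Lambda$ has infinite order in $\pi_1(\Ham(M,\omega))$ also follows from McDuff--Tolman's classification of mass linear functions on polygons \cite{MT10}. Our direct argument follows the familiar idea of detecting a loop by the cohomology of its fibration, as in Januszkiewicz--K\c{e}dra \cite{JK02}, McDuff \cite{McDuff08}, and Mart\'inez Torres--Mundet i Riera \cite{MM17}.

\section{Background and road map for Section \ref{sec:blowup}}\label{sec:background}

The proof has two preliminary steps. We describe each of them, together with the standard facts on which it rests.

\textbf{A. Geometric setting.} We will build the blow-up as a symplectic cut, so that its symmetries are visible.

\textit{Background for A. (see Lerman \cite{Lerman95}).}
Let $H$ generate a circle action on a closed symplectic manifold $X$, which is free on the two levels $H=a$ and $H=b$, with $a<b$. The \textit{symplectic cut} is obtained from $\{a\leq H\leq b\}$ by collapsing each orbit in the boundary to a point. Near the collapsed levels, its symplectic structure is that of the reduction of $X\times\C$ along $H-\pi|w|^2=a$, respectively $H+\pi|w|^2=b$. When the removed pieces are standard balls with their Hopf actions, the cut is the symplectic blow-up of these balls.

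A symplectomorphism $f$ of $X$ such that $H\circ f=H$ or $H\circ f=a+b-H$ induces a symplectomorphism of the cut: in the two local models it is given by $f\times\id_\C$. Likewise, invariant functions descend to the cut, together with their Hamiltonian flows.

\textbf{B. The Seidel morphism.} We will use only two of its properties: it is a homomorphism, and it is natural under symplectomorphisms.

\textit{Background for B. (see McDuff--Tolman \cite[Definitions 2.4 and 2.5]{MT06}).}
A loop $\gamma$ of diffeomorphisms of $M$ defines a fibration $P_\gamma\to S^2$, by gluing two copies of $D^2\times M$ along their boundaries via $\gamma$. We identify $M$ with a fiber in the first copy. A contraction of $\gamma$ gives a trivialization $P_\gamma\cong S^2\times M$ which is the identity on this fiber.

When $\gamma$ is Hamiltonian and $\dim M=2n$, the total space carries a canonical deformation class of symplectic forms and two classes in $H^2(P_\gamma;\R)$. These are the vertical first Chern class $c_\gamma$ and the coupling class $u_\gamma$, the latter being characterized by $u_\gamma|_M=[\omega]$ and $u_\gamma^{n+1}=0$. By definition,
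\begin{align}\label{eq:Seidel}
  \Sei(\gamma)=\sum_\beta a_\beta\otimes q^{-c_\gamma(\beta)}\,t^{-u_\gamma(\beta)} .
\end{align}
Here $\beta$ runs over the homology classes of sections, and $a_\beta\in H_*(M;\Q)$ is determined by the genus zero Gromov--Witten invariants of $P_\gamma$, through $a_\beta\cdot b=\mathrm{GW}^{P_\gamma}_{\beta,1}(b)$ for all $b\in H_*(M;\Q)$.

A symplectomorphism $\psi$ of $M$ acts on $QH_*(M,\omega)$ by the $\Pi$--linear extension of its action $\psi_*$ on $H_*(M;\Q)$.

\begin{lemm}\label{lemm:naturality}
For every Hamiltonian loop $\gamma$, we have $\Sei(\psi\gamma\psi^{-1})=\psi_*\Sei(\gamma)$.
\end{lemm}

\begin{proof}
Applying $\id\times\psi$ to both copies of $D^2\times M$ gives an isomorphism of Hamiltonian fibrations $\Psi\colon P_\gamma\to P_{\psi\gamma\psi^{-1}}$, which restricts to $\psi$ on the fiber $M$. It preserves section classes, the vertical Chern class, the coupling class, and the deformation class of symplectic forms, hence also the Gromov--Witten invariants. Thus $a_{\Psi_*\beta}=\psi_*a_\beta$, and the exponents in \eqref{eq:Seidel} agree term by term.
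\end{proof}

\section{Equal 2--point blow-ups of \texorpdfstring{$S^2\times S^2$}{S2 x S2}}\label{sec:blowup}

Let $c$ be the common capacity of the two balls. Their total volume is $c^2$, while $S^2\times S^2$ has volume 1, so $0<c<1$. By McDuff \cite{McDuff98}, a blow-up of a rational surface is determined up to symplectomorphism by the capacities of the balls. We may therefore choose the balls as we like.

Denote by $R_\theta$, for $\theta\in\R/\Z$, the rotation of $S^2$ about the vertical axis, and by $h\colon S^2\to[0,1]$ the height function which generates it. Let $r$ be a half-turn about a horizontal axis, so that $h\circ r=1-h$ and $rR_\theta r^{-1}=R_{-\theta}$. Put
$$H(x,y)=h(x)+h(y).$$
The complement of the north pole is a disc of area 1 on which $h$ becomes $\pi|z|^2$. Hence $\{H\leq c\}$ is a standard ball of capacity $c$, and so is its image $\{H\geq 2-c\}$ under $r\times r$. These balls are disjoint, and we take for $M$ the symplectic cut of $\{c\leq H\leq 2-c\}$. The levels $H=c$ and $H=2-c$ collapse to the exceptional spheres $E_1$ and $E_2$ (see Figure \ref{fig:hexagon}).

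By Step \textbf{A}, the formulas
\begin{align*}
  \Lambda_\theta(x,y)=(R_\theta x,R_{-\theta}y),\qquad \sigma(x,y)=(y,x),\qquad \tau(x,y)=(rx,ry)
\end{align*}
define a Hamiltonian circle action $\Lambda$ and two symplectomorphisms of $M$. They satisfy
\begin{align}\label{eq:reverse}
  \sigma\Lambda_\theta\sigma^{-1}=\Lambda_{-\theta}=\tau\Lambda_\theta\tau^{-1}.
\end{align}

\begin{rema}
The loop $\Lambda$ is the one called $x_0+y_0$ in \cite{AL17}. The equality of the two sizes is exactly what allows $\tau$ to descend to $M$.
\end{rema}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.8]
  \draw[dotted] (0,0) rectangle (1,1);
  \draw (0.35,0)--(1,0)--(1,0.65)--(0.65,1)--(0,1)--(0,0.35)--cycle;
  \draw[very thick] (0,0.35)--(0.35,0)--(1,0);
  \draw[very thick] (1,0.65)--(0.65,1);
  \draw[dashed] (0.175,0.175)--(0.825,0.825);
  \fill (0.35,0) circle (0.016);
  \fill (0.5,0.5) circle (0.012);
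  \node at (0.1,0.1) {\footnotesize $E_1$};
  \node at (0.9,0.9) {\footnotesize $E_2$};
  \node[below] at (0.7,0) {\footnotesize $A$};
  \node[below] at (0.35,0) {\footnotesize $p$};
\end{tikzpicture}
\caption{The image of $M$ under $(h(x),h(y))$. The map $\sigma$ induces the reflection in the dashed line, and $\tau$ the central symmetry.}
\label{fig:hexagon}
\end{figure}

We now prove the two assertions of Theorem \ref{theo:main} in turn.

\begin{prop}\label{prop:kernel}
The class $2\Lambda$ lies in $\ker(\Sei)$.
\end{prop}

\begin{proof}
The space $H_2(M;\Q)$ has basis $B,F,E_1,E_2$, where $B$ and $F$ are the classes of the two factors of $S^2\times S^2$, represented in the complement of the balls. On this basis, $\sigma_*$ exchanges $B$ and $F$ and fixes $E_1$ and $E_2$, while $\tau_*$ fixes $B$ and $F$ and exchanges $E_1$ and $E_2$. Both act trivially on $H_0$ and $H_4$, and there is no odd homology. So, on $QH_*(M,\omega)$,
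\begin{align*}
  \mathrm{im}(\sigma_*-\id)=\Pi\cdot(B-F) \quad\text{and}\quad \mathrm{im}(\tau_*-\id)=\Pi\cdot(E_1-E_2),
\end{align*}
and these two submodules intersect trivially. By \eqref{eq:reverse} and Lemma \ref{lemm:naturality},
\begin{align*}
  (\sigma_*-\id)\,\Sei(\Lambda)=\Sei(-\Lambda)-\Sei(\Lambda)=(\tau_*-\id)\,\Sei(\Lambda).
\end{align*}
The middle term thus belongs to both submodules. Hence $\Sei(-\Lambda)=\Sei(\Lambda)$ and, since $\Sei$ is a homomorphism, $\Sei(2\Lambda)=\mathbbm 1$.
\end{proof}

\begin{prop}\label{prop:order}
The loop $\Lambda$ has infinite order in $\pi_1(\Diff(M))$.
\end{prop}

\begin{proof}
Let $A\subset M$ be the proper transform of $S^2\times\{\text{south pole}\}$. The spheres $A$, $E_1$, and $E_2$ are $\Lambda$--invariant. Since $H\leq 1$ on $A$, the sphere $E_2$ is disjoint from both $A$ and $E_1$. The latter two meet transversally in a single point $p$, which is fixed by $\Lambda$. As $\Lambda$ acts on $A$ through $R_\theta$, it rotates $T_pA$ with weight $\pm1$.

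Fix $k\in\Z$, and let $P\to S^2$ be the fibration of the loop $\theta\mapsto\Lambda_{k\theta}$. The three spheres sweep out subbundles $\widetilde A$, $\widetilde E_1$, $\widetilde E_2$ of $P$. Their Poincar\'e duals $\tilde a,\tilde e_1,\tilde e_2\in H^2(P;\Q)$ restrict on the fiber $M$ to the Poincar\'e duals $a,e_1,e_2$ of the spheres.

The submanifolds $\widetilde A$ and $\widetilde E_1$ meet transversally along the section $Z$ given by $p$. Along $Z$, the normal bundle of $\widetilde E_1$ is obtained by gluing two copies of $D^2\times T_pA$ via a rotation of weight $\pm k$, so its Euler number is $\pm k$. Therefore
\begin{align}\label{eq:triple}
  \int_P\tilde a\,\tilde e_1^{\,2}=\pm\int_Z\tilde e_1=\pm k .
\end{align}

Assume now that $k\Lambda$ is contractible. Then $P\cong S^2\times M$, so that $H^*(P;\Q)=H^*(M;\Q)[v]/(v^2)$ with $v$ of degree 2, and we can write
\begin{align*}
  \tilde a=a+\lambda v,\qquad \tilde e_1=e_1+\lambda_1v,\qquad \tilde e_2=e_2+\lambda_2v
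\end{align*}
with $\lambda,\lambda_1,\lambda_2\in\Q$. Because $\widetilde E_2$ is disjoint from $\widetilde E_1$ and from $\widetilde A$, we have $\tilde e_1\tilde e_2=\tilde a\,\tilde e_2=0$. The coefficients of $v$ in these two products give
\begin{align*}
  \lambda_1e_2+\lambda_2e_1=0 \quad\text{and}\quad \lambda e_2+\lambda_2a=0 .
\end{align*}
As $e_1$ and $e_2$ are linearly independent, we get $\lambda_1=\lambda_2=0$, and then $\lambda=0$. Thus $\tilde a\,\tilde e_1^{\,2}$ is pulled back from $H^6(M;\Q)=0$, and \eqref{eq:triple} yields $k=0$.
\end{proof}

Propositions \ref{prop:kernel} and \ref{prop:order} together prove Theorem \ref{theo:main}.

\end{document}
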